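\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfz}{\mathbf z}
\newcommand{\rH}{\mathrm H}
\newcommand{\rV}{\mathrm V}
\newcommand{\rD}{\mathrm D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sO}{\mathsf O}
\newcommand{\sM}{\mathsf M}
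\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\DRL}{DRL}
\DeclareMathOperator{\logDR}{logDR}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}

\title[Strong piecewise polynomiality of leaky descendants]{Strong piecewise polynomiality of $k$-leaky double Hurwitz descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Markwig and Schmitt showed that $k$-leaky double Hurwitz descendants are piecewise polynomial. We prove the strong form of this property for every genus, leak and descendant insertion. Apart from the case $(g,n)=(1,1)$, the polynomial on each chamber has exactly $g+1$ homogeneous parts, and their signs alternate. We identify each part, find its zeros on the closed chamber, and determine the walls. It follows that for fixed genus $g\geq2$ and fixed insertions, the invariants are positive for all but finitely many ramification vectors. We also show that the lower bound on the degree does not lift to the level of cycles.
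\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the shape of the polynomials that compute the $k$-leaky double Hurwitz descendants of \cite{CMS24}: which degrees occur, with which signs, and across which walls the polynomials change.

\subsection{Leaky descendants and piecewise polynomiality}
Fix $g\geq0$ and $n\geq1$ with $2g-2+n>0$. We write $|\bfx|$ for the sum of the entries of a vector $\bfx$, and $\bfx_I$ for the subvector indexed by $I\subseteq[n]$. The leak will not be fixed. We regard it as the linear function $k=|\bfx|/(2g-2+n)$ on $\RR^n$, and put
\[
\Lambda=\{\bfx\in\ZZ^n : k\in\ZZ\}.
\]
For $\bfx\in\Lambda$, let $\DRL_g(\bfx)\subseteq\mathcal M_{g,n}$ be the locus of curves on which
\[
L_\bfx=(\omega_C^{\log})^{\otimes k}\Big(-\sum_i x_ip_i\Big)
\]
is trivial. Its virtual class extends to the double ramification cycle $\DR_g(\bfx)$ on $\Mbar_{g,n}$, which lifts to a class $\logDR_g(\bfx)$ on a logarithmic blowup. For $\bfe\in\ZZ_{\geq0}^n$ with
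\[
c=2g-3+n-|\bfe|\geq0,
\]
the \emph{$k$-leaky double Hurwitz descendant} is
\[
\rH_g(\bfx,\bfe)=\int\logDR_g(\bfx)\cdot\psi_1^{e_1}\cdots\psi_n^{e_n}\cdot\Br^c_g(\bfx),
\]
where $\Br_g^c(\bfx)$ is the branch class of codimension $c$ from \cite[Definition 1.1]{CMS24}. The case $\bfe=0$ gives the leaky Hurwitz numbers of \cite{CMR22}, and $\bfe=0$, $k=0$ gives the double Hurwitz numbers.

By \cite[Theorem 1.3]{CMS24}, the function $\rH_g(\bfx,\bfe)$ is piecewise polynomial of degree $4g-3+n-|\bfe|$. The proof bounds the degree from above and does not address the lower terms. For double Hurwitz numbers much more is known. Only the degrees $4g-3+n,\,4g-5+n,\dots,2g-3+n$ occur, and the corresponding homogeneous parts alternate in sign. This \emph{strong piecewise polynomiality} goes back to a conjecture of Goulden, Jackson and Vakil \cite{GJV05} and was proved by Johnson \cite{Joh15}.

\subsection{Results}
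A \emph{wall} is a hyperplane in $\RR^n$ of the form
\begin{equation}\label{eq:walls}
|\bfx_I|=k(\sharp I+l-1),\quad\text{where } I\subseteq[n],\ \ 0\leq l\leq 2g,\ \ 1\leq \sharp I+l-1-|\bfe_I|\leq c
\end{equation}
and $l$ is an integer. A \emph{chamber} is a connected component of the complement of the walls.

\begin{theorem}[Strong piecewise polynomiality]\label{thm:main}
Fix $g,n,\bfe$ and a chamber $\mathfrak c$.
\begin{enumerate}
\item There are homogeneous polynomials $P_0,\dots,P_g$, with $P_j$ of degree $4g-3+n-|\bfe|-2j$, such that
\[
\rH_g(\bfx,\bfe)=\sum_{j=0}^g(-1)^jP_j(\bfx)\qquad\text{for all }\bfx\in\Lambda\cap\overline{\mathfrak c}.
\]
\item If $g\geq1$, then $P_j(\bfx)>0$ for all $j$ and all nonzero $\bfx\in\overline{\mathfrak c}$, with one exception: if $g=1$ and $x_1=\dots=x_n$, then $P_0(\bfx)=0$.
\item If $n\geq2$, then two chambers with a common facet have different polynomials $P_g$. In particular, no wall can be omitted.
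\end{enumerate}
\end{theorem}

In genus zero the polynomial $P_0$ is nonzero by \cite[Theorem 1.6]{CMS24}. So all $g+1$ degrees $c,c+2,\dots,c+2g$ occur on every chamber, unless $(g,n)=(1,1)$, where the invariant is the constant $-1/24$.

The parts $P_j$ are described by an identity which does not refer to chambers. Put
\[
\varsigma(z)=e^{z/2}-e^{-z/2},\qquad \cS(z)=\frac{\varsigma(z)}z,\qquad \frac1{\cS(z)}=\sum_{j\geq0}(-1)^jb_jz^{2j}.
\]
The numbers $b_0=1$, $b_1=\frac1{24}$, $b_2=\frac7{5760},\dots$ are positive. Whenever we append entries to $\bfx$, we tacitly append zeros to $\bfe$. Note that passing from $(g,\bfx)$ to $(g-j,(\bfx,0^{2j}))$ changes neither $k$ nor $c$.

\begin{theorem}[Volume expansion]\label{thm:volume}
For $\bfx\in\Lambda$, the limit
$\rV_g(\bfx,\bfe)=\lim_{t\to\infty}t^{-2g-c}\,\rH_g(t\bfx,\bfe)$
over integers $t$ exists, and
\begin{equation}\label{eq:expansion}
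\rH_g(\bfx,\bfe)=\sum_{j=0}^g(-1)^j\,b_j\,\rV_{g-j}\big((\bfx,0^{2j}),\bfe\big).
\end{equation}
In particular, the part of lowest degree is $(-1)^gb_g\,\rH_0((\bfx,0^{2g}),\bfe)$.
\end{theorem}

The sign of $\rH_g(\bfx,\bfe)$ is determined in \cite{CMS24} for $g=0$, and \cite[Example 6.1]{CMS24} exhibits infinitely many negative values for $g=1$. The latter phenomenon is special to genus one.

\begin{corollary}\label{cor:finite}
Fix $g\geq2$, $n$ and $\bfe$. There are constants $C_1,C_2>0$ such that
\[
C_1\|\bfx\|^{4g-3+n-|\bfe|}\leq \rH_g(\bfx,\bfe)\leq C_2\|\bfx\|^{4g-3+n-|\bfe|}
\]
for all but finitely many $\bfx\in\Lambda$. In particular $\rH_g(\bfx,\bfe)\leq0$ for only finitely many pairs $(\bfx,k)$.
\end{corollary}

One might expect the absence of terms of degree less than $c$ to be a property of the cycle $\logDR_g(\bfx)\cdot\Br_g^c(\bfx)$, pushed forward to $\Mbar_{g,n}$. This is false, already for $k=0$.

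\begin{theorem}\label{thm:hodge}
For positive integers $d$, the number
\[
\int\logDR_4(d,-d)\cdot\psi_1\psi_2\lambda_2\cdot\Br_4^3(d,-d)
\]
is given by a polynomial in $d$ with linear term $-d/221760$.
\end{theorem}

To prove Theorem \ref{thm:volume}, we show that the vertices of tropical leaky covers act on Fock space through the operators $\cE_a(z)$ of Okounkov and Pandharipande, with homogeneous coefficients. Markings of weight zero correspond to the charge, and averaging over the charge makes the whole count homogeneous. The signs come from geometry: we bound the volume of $\DRL_g(\bfx)$ from below for large $\bfx$.

\subsection{Current landscape and future directions}
The closest earlier results are the following.
\begin{itemize}
\item For \emph{double Hurwitz numbers}, parts (1) and (2) of Theorem \ref{thm:main} are due to Johnson \cite{Joh15}, on open chambers. He also relates the lower parts to leading parts in smaller genus through the numbers $b_j$, and \eqref{eq:expansion} generalizes this. The walls and the parity of the degrees were found in \cite{CJM11}.
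\item For \emph{completed cycles}, Johnson's method was extended in \cite{SSZ12}. Leaky completed cycles numbers are studied in \cite{AKL25,HK26,WY26}, where piecewise polynomiality, wall-crossing formulas and closed formulas are obtained. These numbers have no descendants. For $k\neq0$ they also differ from $\rH_g(\bfx,0)$, because their cut-and-join operator differs from the geometric one by $k^2\alpha_{-k}/24$.
\item For \emph{total ramification}, \cite{CMS25} gives explicit formulas in genus zero, in genus one for $\bfe=0$, and in all genera for $k=0$ with descendants at the totally ramified point. Example \ref{ex:onepart} treats the last family for $k>0$.
\item For $c=0$ there are \emph{generating functions} in \cite{BSSZ15} for $k=0$ and in \cite{CSS21} for a single $\psi$-class. A general formula by Sauvaget is announced in \cite{CMS24}, and we do not use it. The relation between the cycle $\DR_g(\bfx)$ and its top degree part is studied in \cite[Section 6]{BMP25}.
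\end{itemize}
Several ideas in our proofs are borrowed. The commutation argument is that of \cite{OP06,Joh15}. The infinite wedge was applied to $\psi$-integrals on untwisted double ramification cycles in \cite{BSSZ15}, and to leaky covers without descendants in \cite{CMR22}. Lemma \ref{lem:betti} is a version of Veech's theorem on the holonomy of flat surfaces \cite{Vee93}; see \cite{ACZ20} for general Betti maps. Large $k$ limits of strata of $k$-differentials are used in \cite{Sau20} to compute volumes.

We do not determine the finite exceptional set in Corollary \ref{cor:finite}. It can be nonempty: formula \eqref{eq:CSS} below gives $\rH_2((3k),(2))=(4k^4-20k^2+7)/5760$, which is negative for $|k|=1,2$. It would be interesting to know whether $|k|$ is bounded on these sets independently of $g$, $n$ and $\bfe$.

\section{Background}

\subsection{Tropical leaky descendants}
An \emph{ordered graph} is a connected stable graph $\Gamma$ of genus $g$ with $n$ legs and without loops, together with a total order on its vertices. We orient each edge towards its larger endpoint, and $\Aut\Gamma$ is the group permuting parallel edges. Let $I_v$ be the set of legs at a vertex $v$.

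Given $\bfx\in\RR^n$ and real weights $w=(w_\gamma)$ on the edges, let $\bfx(v)$ consist of the $x_i$ with $i\in I_v$, the weights of the edges entering $v$, and the negatives of the weights of the edges leaving $v$. We call $w$ a \emph{flow} if $|\bfx(v)|=k(2g(v)-2+\val(v))$ for every $v$. A \emph{leaky cover} is an ordered graph with a flow in positive integers. With $\xi_\Gamma$ the gluing map, put
\[
[\Gamma,w]=\frac{\prod_\gamma w_\gamma}{|\Aut\Gamma|}\;\xi_{\Gamma*}\prod_v\DR_{g(v)}(\bfx(v)),\qquad
\rD_g(\bfx,\bfe)=\int_{\Mbar_{g,n}}\DR_g(\bfx)\prod_i\psi_i^{e_i}.
\]
We say that $\Gamma$ satisfies the \emph{Psi-conditions} if $|\bfe_{I_v}|=2g(v)-3+\val(v)$ for all $v$. It then has $c+1$ vertices, and $w$ is a flow exactly when the net outflow along the edges at each $v$ is $a_{I_v}$, where
\[
a_I=a_{I,\bfe}=|\bfx_I|-k(|\bfe_I|+1).
\]

\begin{theorem}[{\cite[Theorem 3.7 and its proof]{CMS24}}]\label{thm:corres}
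The pushforward of $\logDR_g(\bfx)\cdot\Br^c_g(\bfx)$ to $\Mbar_{g,n}$ is the sum of $[\Gamma,w]$ over all leaky covers with $c+1$ vertices. Consequently
\begin{equation}\label{eq:trop}
\rH_g(\bfx,\bfe)=\sum_{(\Gamma,w)}\frac{\prod_\gamma w_\gamma}{|\Aut\Gamma|}\prod_v\rD_{g(v)}(\bfx(v),\bfe_{I_v}),
\end{equation}
where the sum is over the leaky covers satisfying the Psi-conditions.
\end{theorem}

The genus zero factors $\rD_0$ are positive multinomial coefficients. We will use the following special case of \cite[Theorem 1.6 and Remark 6.2]{CMS24}:
\begin{equation}\label{eq:genus0}
\rH_0(\bfx,\bfe)>0\quad\text{if $\bfx\neq0$ and some entry of $\bfx$ is zero.}
\end{equation}

\subsection{Double ramification cycles}
We need four known facts.
\begin{enumerate}
\item[(D1)] The cycle $\DR_g(\bfx)$ is a polynomial of degree at most $2g$ in $\bfx\in\Lambda$, and its pullback to $\Mbar_{g,n+1}$ is $\DR_g(\bfx,k)$; see \cite{PZ,Spe24} and \cite[Section 1]{CSS21}. In genus one, $\DR_1(k,\dots,k)=-\lambda_1$.
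\item[(D2)] By \cite[Theorem 1.1]{CSS21},
\begin{equation}\label{eq:CSS}
\int\DR_g(\bfx)\,\psi_s^{2g-3+n}=[z^{2g}]\exp\Big(\frac{x_sz\,\cS'(kz)}{\cS(kz)}\Big)\frac{\prod_{i\neq s}\cS(x_iz)}{\cS(z)\,\cS(kz)^{2g-1+n}}.
\end{equation}
\item[(D3)] For $k\geq1$ and $s\neq t$, the splitting formula \cite[Proposition 3.1]{CSS21} states that
\[
(x_s\psi_s-x_t\psi_t)\cdot\DR_g(\bfx)=\sum\pm[\Gamma,w].
\]
The sum is over leaky covers with two vertices, one carrying $s$ and the other $t$. The sign is $+$ when $s$ lies on the smaller vertex.
\item[(D4)] If $k\geq1$ and some $x_i$ is not divisible by $k$, then $\DRL_g(\bfx)$ has pure dimension $2g-3+n$, and $\DR_g(\bfx)$ is the class of its closure plus an effective cycle \cite{HS21,BHPSS23}; see \cite[Section 2.2]{CSS21}.
\end{enumerate}

\subsection{Operators on Fock space}
On $\QQ[u][q_1,q_2,\dots]$ let $\alpha_{-w}=q_w$ and $\alpha_w=w\,\partial/\partial q_w$ for $w>0$, and let $\alpha_0=u$ be the \emph{charge}. Normal ordering $\no{\cdot}$ moves positive indices to the right. We write $\langle A\rangle$ for the value of $A\cdot1$ at $q_1=q_2=\dots=0$.

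By Wick's theorem, the expectation of a product of normally ordered operators is a sum over graphs with one vertex for each factor. An edge of weight $w>0$ pairs an $\alpha_w$ with an $\alpha_{-w}$ in a later factor and contributes $w$. We denote the sum over connected graphs by $\langle\,\cdot\,\rangle^\circ$. If there are at least two factors, it does not change when a scalar is added to one of them.

For $a\in\ZZ$ put
\begin{equation}\label{eq:E}
\cE_a(z)=\frac1{\cS(z)}\sum_{m\geq0}\frac{z^{m-1}}{m!}\sum_{\bfw\in\ZZ^m,\ |\bfw|=a}\ \prod_{i=1}^m\cS(w_iz)\ \no{\alpha_{w_1}\cdots\alpha_{w_m}}.
\end{equation}
Under the boson-fermion correspondence this is $e^{uz}$ times the operator of the same name in \cite[Section 2]{OP06}, so that
\begin{equation}\label{eq:comm}
[\cE_a(z),\cE_b(z')]=\varsigma(az'-bz)\,\cE_{a+b}(z+z').
\end{equation}
For a polynomial $f(p)=\sum_jf_jp^j/j!$ let $\cE_a[f]=\sum_jf_j\,[z^j]\cE_a(z)$. If $a+b\neq0$, then \eqref{eq:comm} gives
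\begin{equation}\label{eq:bracket}
\big[\cE_a[f],\cE_b[h]\big]=\cE_{a+b}\big[f(p-\tfrac b2)\,h(p+\tfrac a2)-f(p+\tfrac b2)\,h(p-\tfrac a2)\big].
\end{equation}

\begin{lemma}[{cf.\ \cite[Section 3.3]{OP06}}]\label{lem:G}
Let $\bfa=(a_0,\dots,a_c)$ be integers with sum zero, and put $Z=z_0+\dots+z_c$. Then
\[
\langle\cE_{a_0}(z_0)\cdots\cE_{a_c}(z_c)\rangle^\circ=\frac{e^{uZ}}{\varsigma(Z)}\,G(\bfa;\bfz),
\]
where $G$ is a power series in $\bfz$, independent of $u$, with $G(t\bfa;\bfz)=G(\bfa;t\bfz)$ for all positive integers $t$. If $c\geq1$, then $G$ is divisible by $Z$.
\end{lemma}

\begin{proof}
For $c=0$ we have $G=1$. Let $c\geq1$. In a connected graph the first vertex has positive net outflow and the last has negative net outflow. Thus $G=0$ if $a_0\leq0$. If $a_0>0$, we move $\cE_{a_0}$ to the last position, where it gives zero. Each step uses the identity
\[
\langle\cdots AB\cdots\rangle^\circ-\langle\cdots BA\cdots\rangle^\circ=\langle\cdots[A,B]\cdots\rangle^\circ,
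\]
which holds because graphs with no edge between $A$ and $B$ cancel. We obtain
\[
G(\bfa;\bfz)=\sum_{v=1}^c\varsigma(a_0z_v-a_vz_0)\,G(a_1,\dots,a_v+a_0,\dots,a_c;\,z_1,\dots,z_v+z_0,\dots,z_c).
\]
For $c=1$ this is $\varsigma(a_0Z)$. All claims follow by induction.
\end{proof}

\section{Vertex operators for leaky descendants}

In this section $\bfx_I\in\ZZ^I$ and $k\in\ZZ$ are independent parameters.

\begin{definition}
Let $I$ be a finite, possibly empty, set of markings with exponents $\bfe_I$, and put $N=|\bfe_I|+2-\sharp I$. The associated \emph{vertex operator} is
\[
\sO_{I}=\sO_{I,\bfe}=\sum_{\substack{h\geq0,\ m\geq1\\2h+m=N+1}}\frac1{m!}\sum_{\bfw\in\ZZ^m,\ |\bfw|=a_I}\rD_h\big((\bfx_I,-\bfw),\bfe_I\big)\ \no{\alpha_{w_1}\cdots\alpha_{w_m}}.
\]
\end{definition}

\begin{proposition}\label{prop:symbol}
There is a homogeneous polynomial $f_I=f_{I,\bfe}\in\QQ[p,k,\bfx_I]$ of degree $N$, equal to zero if $N<0$, such that $\sO_I-\cE_{a_I}[f_I]$ is a constant for all $\bfx_I$ and $k$. The constant vanishes when $a_I\neq0$.
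\end{proposition}

\begin{proof}
We may assume $N\geq0$. Write a candidate as $f=\sum_{i=0}^N\phi_i\,p^{N-i}/(N-i)!$ and put $\Phi(z)=\sum_i\phi_iz^i$, so that $\cE_a[f]=[z^N]\,\Phi(z)\cE_a(z)$. By \eqref{eq:E}, we must find polynomials $\phi_i(k,\bfx_I)$, homogeneous of degree $i$, such that
\begin{equation}\label{eq:coeff}
\rD_h\big((\bfx_I,-\bfw),\bfe_I\big)=[z^{N+1-m}]\ \Phi(z)\,\frac{\prod_{i=1}^m\cS(w_iz)}{\cS(z)}
\end{equation}
whenever $1\leq m\leq N+1$ and $|\bfw|=a_I$. Here $2h=N+1-m$, and the left side is read as zero if this number is odd.

If $I=\emptyset$, the vertex multiplicities are $1$ for $(h,m)=(0,3)$ and $-1/24$ for $(h,m)=(1,1)$. So $\Phi=1-k^2z^2/24$ works. Now fix $s\in I$. We use induction on $\sharp I$, and then on $\sum_{i\in I\setminus s}e_i$. If this sum is zero, then by \eqref{eq:CSS} we can take for $\Phi$ the truncation of
\begin{equation}\label{eq:Phi}
\exp\Big(\frac{x_sz\,\cS'(kz)}{\cS(kz)}\Big)\frac{\prod_{i\in I\setminus s}\cS(x_iz)}{\cS(kz)^{e_s+2}}.
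\end{equation}

Otherwise choose $t\in I\setminus s$ with $e_t>0$. Let $\bfe'$ be obtained from $\bfe$ by lowering $e_t$ by one, and let $\bfe''$ be obtained from $\bfe'$ by raising $e_s$ by one. Assume for the moment that
\begin{equation}\label{eq:generic}
k\geq1,\qquad x_t\neq0,\qquad a_{I,\bfe}\neq0.
\end{equation}
Apply (D3) to $\DR_h(\bfx_I,-\bfw)$ and integrate against $\prod_{i\in I}\psi_i^{e'_i}$. The resulting identities, for all $h$ and $\bfw$, say that
\begin{equation}\label{eq:split}
x_s\,\sO_{I,\bfe''}-x_t\,\sO_{I,\bfe}=\sum_{I=J\sqcup K,\ s\in J,\ t\in K}\big[\sO_{J,\bfe'},\sO_{K,\bfe'}\big].
\end{equation}
Indeed, expand both products in a commutator by Wick's theorem. The terms without edges cancel. The remaining terms are the two-vertex covers of (D3), in their two orders, with the uncontracted $\alpha$'s as the legs $-\bfw$.

By induction, \eqref{eq:bracket} applies to each commutator, since $a_{J,\bfe'}+a_{K,\bfe'}=a_{I,\bfe}\neq0$. The degrees of $f_{J,\bfe'}$ and $f_{K,\bfe'}$ add up to $N+1$, and the shifts in \eqref{eq:bracket} are linear forms in $(k,\bfx_I)$. So the polynomial on the right of \eqref{eq:bracket} is homogeneous of degree $N+1$, and it has degree at most $N$ in $p$. Solving \eqref{eq:split} for $\sO_{I,\bfe}$ therefore produces $\phi_i\in x_t^{-1}\QQ[k,\bfx_I]$, homogeneous of degree $i$, which satisfy \eqref{eq:coeff} under the assumption \eqref{eq:generic}.

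Take $\bfw=(a_I,0,\dots,0)$ and $m=N+1,N,\dots,1$ in \eqref{eq:coeff}. This is a unitriangular linear system for $\phi_0,\dots,\phi_N$, whose entries are polynomials by (D1). Since the set \eqref{eq:generic} is Zariski dense, the $\phi_i$ are polynomials. Both sides of \eqref{eq:coeff} are then polynomials in $(k,\bfx_I,w_2,\dots,w_m)$, so it holds without the assumption \eqref{eq:generic}.
\end{proof}

\begin{example}[Total ramification]\label{ex:onepart}
Let $\bfx=(d,-\nu_1,\dots,-\nu_m)$ with $m,k,\nu_i>0$, and let $\bfe=(e,0,\dots,0)$. By \eqref{eq:trop} and Wick's theorem, $\rH_g(\bfx,\bfe)\prod_i\nu_i$ is the value of $\langle\sO_{\{1\}}\sO_\emptyset^c\,\alpha_{-\nu_1}\cdots\alpha_{-\nu_m}\rangle$ at $u=0$. All graphs here are connected, as only the first vertex has positive net outflow. Using $\alpha_{-\nu}=\cE_{-\nu}(0)$, \eqref{eq:Phi} and \eqref{eq:comm}, we find
\begin{multline*}
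\rH_g(\bfx,\bfe)=[z_0^{e+1}z_1^2\cdots z_c^2]\ \frac{\exp\big(d\,z_0\,\cS'(kz_0)/\cS(kz_0)\big)}{\cS(kz_0)^{e+2}}\cdot\frac{Z^{m-1}\prod_i\cS(\nu_iZ)}{\cS(Z)}\\
\times\prod_{j=1}^c\frac{\varsigma\big((d-k(e+j))z_j+k(z_0+\dots+z_{j-1})\big)}{\cS(kz_j)}.
\end{multline*}
For $g=1$, $\bfx=(7,-3,-1)$ and $e=1$ this gives $51/4$, in agreement with \cite[Example 3.6]{CMS24}.
\end{example}

\section{The volume expansion and piecewise polynomiality}

\subsection{Averaging over the charge}
For $\bfx\in\Lambda$ define
\begin{equation}\label{eq:tilde}
\widetilde\rH_g(\bfx,\bfe)=\sum_{j=0}^g\frac{\rH_{g-j}((\bfx,0^{2j}),\bfe)}{4^j(2j+1)!}.
\end{equation}
The weights in this sum are the Taylor coefficients of $\cS(z)$.

\begin{proposition}\label{prop:homog}
For all positive integers $t$ we have $\widetilde\rH_g(t\bfx,\bfe)=t^{2g+c}\,\widetilde\rH_g(\bfx,\bfe)$.
\end{proposition}

\begin{proof}
Suppose first that $c\geq1$. By \eqref{eq:trop} and Wick's theorem,
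\begin{equation}\label{eq:wick}
\sum_{j=0}^g\frac{u^{2j}}{(2j)!}\,\rH_{g-j}((\bfx,0^{2j}),\bfe)=\sum_{[n]=I_0\sqcup\dots\sqcup I_c}\langle\sO_{I_0}\cdots\sO_{I_c}\rangle^\circ,
\end{equation}
where the sets $I_v$ may be empty. Here each $\alpha_0$ is an additional unlabeled leg of weight zero. If a graph on the right has genus $g'$ and $l$ such legs, then
\[
2g'-2+n+l=\sum_v(|\bfe_{I_v}|+1)=2g-2+n,
\]
so $l=2(g-g')$, as on the left.

Integrate \eqref{eq:wick} over $u\in[-\frac12,\frac12]$. The left side becomes $\widetilde\rH_g(\bfx,\bfe)$. On the right we apply Proposition \ref{prop:symbol} and Lemma \ref{lem:G}. The integral of $e^{uZ}$ is $\varsigma(Z)/Z$, so the denominator $\varsigma(Z)$ cancels:
\[
\widetilde\rH_g(\bfx,\bfe)=\sum_{I_0,\dots,I_c}\ \prod_{v=0}^cf_{I_v}\Big(\frac{\partial}{\partial z_v},k,\bfx_{I_v}\Big)\,R(a_{I_0},\dots,a_{I_c};\bfz)\Big|_{\bfz=0},\qquad R=\frac GZ.
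\]
The $a_{I_v}$ are linear in $\bfx$, and $R(t\bfa;\bfz)=t\,R(\bfa;t\bfz)$. Hence each summand is homogeneous of degree
\[
1+\sum_v\big(|\bfe_{I_v}|+2-\sharp I_v\big)=|\bfe|+2c+3-n=2g+c.
\]

Now let $c=0$, so that $\rH=\rD$. If $e_n=0$, apply \eqref{eq:coeff} with $I=[n-1]$ and $-\bfw=(x_n,0^{2j})$. It gives
\[
\rD_{g-j}((\bfx,0^{2j}),\bfe)=[z^{2g-2j}]\,\Phi(z)\cS(x_nz)/\cS(z).
\]
Thus $\widetilde\rH_g(\bfx,\bfe)=[z^{2g}]\,\Phi(z)\cS(x_nz)$, which is homogeneous of degree $2g$. For general $\bfe$, the pullback property in (D1) gives the string equation for each term of \eqref{eq:tilde}, and hence
\[
\sum_{|\bfe'|=2g-2+n}\widetilde\rH_g((\bfx,k),(\bfe',0))\,\bfz^{\bfe'}=(z_1+\dots+z_n)\sum_{|\bfe|=2g-3+n}\widetilde\rH_g(\bfx,\bfe)\,\bfz^{\bfe}.
\]
The left side is homogeneous of degree $2g$ in $\bfx$. Dividing by $z_1+\dots+z_n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
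Inverting the series $\cS(z)$ in \eqref{eq:tilde} gives \eqref{eq:expansion} with $\widetilde\rH$ in place of $\rV$. By Proposition \ref{prop:homog}, the $j$-th term is homogeneous of degree $2g+c-2j$. So the limit $\rV_g$ exists and equals $\widetilde\rH_g$. Finally $\widetilde\rH_0=\rH_0$.
\end{proof}

\subsection{Integrals over flow polytopes}
Let $\rD_g^{\mathrm{top}}(\bfx,\bfe)$ be the part of degree $2g$ of the polynomial $\rD_g(\bfx,\bfe)$. For an ordered graph $\Gamma$ and $\bfx\in\RR^n$, the nonnegative flows form a polytope $F_\Gamma(\bfx)$, which is compact because $\Gamma$ has no oriented cycle. The weights of the edges outside a spanning tree are integral coordinates on the space of flows, and we let $dw$ be the corresponding Lebesgue measure.

\begin{lemma}\label{lem:integral}
For $\bfx\in\Lambda$ we have
\begin{equation}\label{eq:integral}
\rV_g(\bfx,\bfe)=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{F_\Gamma(\bfx)}\prod_\gamma w_\gamma\prod_v\rD^{\mathrm{top}}_{g(v)}(\bfx(v),\bfe_{I_v})\,dw,
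\end{equation}
where $\Gamma$ runs over the ordered graphs satisfying the Psi-conditions. The right side is continuous on $\RR^n$, and is a homogeneous polynomial of degree $2g+c$ on the closure of each chamber.
\end{lemma}

\begin{proof}
The integrand has degree $c+h^1(\Gamma)+2\sum_vg(v)$, and there are $h^1(\Gamma)$ variables of integration. These numbers add up to $2g+c$. The integrand vanishes when some $w_\gamma$ does, so its extension by zero to all flows is continuous in $(\bfx,w)$. This proves continuity. It also shows that the sum \eqref{eq:trop} for $t\bfx$, divided by $t^{2g+c}$, converges to \eqref{eq:integral} as a Riemann sum.

The vertices of $F_\Gamma(\bfx)$ are the nonnegative flows supported on spanning trees. For such a flow the weight of a tree edge is $\pm\sum_{v\in X}a_{I_v}$, where both $X$ and its complement are nonempty and span connected subgraphs. Let $I$ be the set of legs on $X$, let $g_X$ be the genus of the subgraph spanned by $X$, and let $m$ be the number of edges joining $X$ to its complement. Then
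\begin{equation}\label{eq:bond}
\sum_{v\in X}a_{I_v}=|\bfx_I|-k(\sharp I+l-1),\qquad l=2g_X+m-1.
\end{equation}
The values of $l$ for $X$ and its complement are nonnegative and add up to $2g$. The Psi-conditions give $\sharp I+l-1-|\bfe_I|=\sharp X\in[1,c]$. So \eqref{eq:bond} is the equation of a wall.

On a chamber all these forms have constant nonzero sign. The polytope is therefore empty throughout, or simple of constant combinatorial type with vertices depending linearly on $\bfx$. A triangulation shows that the integral is polynomial.
\end{proof}

From now on we use \eqref{eq:integral} to define $\rV_g(\bfx,\bfe)$ for all real $\bfx$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Consider a wall \eqref{eq:walls} for genus $g-j$ and $n+2j$ markings, with data $(I',l')$. On vectors $(\bfx,0^{2j})$ it restricts to the wall with $I=I'\cap[n]$ and $l=l'+\sharp(I'\setminus[n])\leq2g$. By Lemma \ref{lem:integral}, the function
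\begin{equation}\label{eq:Pj}
P_j(\bfx)=b_j\,\rV_{g-j}((\bfx,0^{2j}),\bfe)
\end{equation}
is thus a homogeneous polynomial of degree $2g+c-2j$ on $\overline{\mathfrak c}$. Now apply Theorem \ref{thm:volume}.
\end{proof}

\begin{example}
Take again $g=1$, $\bfx=(7,-3,-1)$ and $\bfe=(1,0,0)$. Three graphs contribute to \eqref{eq:integral}, and
\[
\rV_1(\bfx,\bfe)=\frac12\int_0^4w(4-w)\,dw+\frac12\int_0^2w(2-w)\,dw+5\cdot\frac32=\frac{27}2.
\]
Moreover $\rH_0((\bfx,0,0),\bfe)=18$. So \eqref{eq:expansion} reads $\frac{51}4=\frac{27}2-\frac{18}{24}$.
\end{example}

\section{Positivity and vanishing in any genus}

For $g\geq1$, call $\bfx\in\RR^n$ \emph{degenerate} if $\bfx=0$, or if $g=1$ and $x_1=\dots=x_n$. Equivalently, all entries of $(\bfx,0^{2g-2})$ are equal to $k$.

\begin{theorem}\label{thm:positive}
Let $g\geq1$ and $\bfx\in\RR^n$. Then $\rV_g(\bfx,\bfe)=0$ if $\bfx$ is degenerate, and $\rV_g(\bfx,\bfe)>0$ otherwise.
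\end{theorem}

\subsection{The vertex multiplicities}
Let $g\geq1$ and $n\geq2$, so that a general pointed curve $(C,p_1,\dots,p_n)$ has no automorphisms. Let $U\subset\mathcal M_{g,n}$ be a small ball around such a curve. For $\bfy\in\Lambda$, the degree zero bundle $L_\bfy$ has a unique flat unitary connection $\nabla$ inducing its holomorphic structure. Write its holonomy as $\exp(2\pi i\beta_\bfy)$, with $\beta_\bfy\colon U\to H^1(C,\RR)$ real analytic. Then
\begin{equation}\label{eq:DRL}
\DRL_g(\bfy)\cap U=\beta_\bfy^{-1}\big(H^1(C,\ZZ)\big).
\end{equation}
We choose the logarithms on a basis of $\Lambda$ and extend linearly. This defines $\beta_\bfx$ for all $\bfx\in\RR^n$.

\begin{lemma}\label{lem:betti}
If $\bfx$ is not degenerate and $(C,p_1,\dots,p_n)$ is general, then $\beta_\bfx$ is a submersion at this point.
\end{lemma}

\begin{proof}
First let $\bfx\in\Lambda$. In a local coordinate $\zeta$, view $(d\zeta)^k$ as a meromorphic section of $L_\bfx$ and write $\nabla(d\zeta)^k=\theta_\bfx\,d\zeta\otimes(d\zeta)^k$. The function $\theta_\bfx$ is holomorphic away from the markings, has residue $k-x_i$ at $p_i$, and is additive in $\bfx$.

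Center $\zeta$ at an unmarked point $q$. Deform $C$ by regluing a disc around $q$ with the flow of $\tau v$, where $v=\zeta^{-1}\partial_\zeta$ and $\tau\in\mathbb C$ is small. On the deformed curve, $L_\bfx$ is glued by the natural action of this flow on $k$-differentials. The flat bundle with unchanged holonomy is glued by parallel transport along the flow. So their quotient has transition function $1\pm\tau h+O(\tau^2)$, where
\[
h=\mathrm{Lie}_v-\nabla_v=-k\zeta^{-2}-\theta_\bfx\,\zeta^{-1}.
\]
Under the isomorphism $H^1(C,\RR)\cong H^1(C,\mathcal O_C)$, the derivative of $\beta_\bfx$ in the direction $\tau v$ is therefore $\pm\tau[h]/2\pi i$. Both sides of this statement are linear in $\bfx$, so it holds for all real $\bfx$.

If $d\beta_\bfx$ is not surjective, then the classes $[h]$, for varying $q$, do not span $H^1(C,\mathcal O_C)$ over $\mathbb C$. By Serre duality some nonzero holomorphic form $\omega=f\,d\zeta$ satisfies $\Res_q(h\omega)=0$ for all $q$. This says that
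\[
kf'+\theta_\bfx f=0.
\]
If $k=0$, then $\theta_\bfx=0$, and its residues give $\bfx=0$. If $k\neq0$, then comparing residues shows that $\omega$ has divisor $\sum_i(x_i/k-1)p_i$. For $g=1$ this forces $x_i=k$ for all $i$. For $g\geq2$ some coefficient of this divisor is nonzero, and moving the corresponding marking changes the divisor class. So the divisor is not canonical on a general pointed curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive} for $c=0$]
Here $\rV_g=\rD_g^{\mathrm{top}}$. It vanishes at $0$. For $g=1$ it vanishes at $(k,\dots,k)$, because $\DR_1(k,\dots,k)$ does not depend on $k$.

Let $\bfx$ be nondegenerate. By the dilaton equation $\rD_g((\bfx,k),(\bfe,1))=(2g-2+n)\rD_g(\bfx,\bfe)$ we may assume $n\geq2$. As $\rD^{\mathrm{top}}_g$ is even, we may assume $k\geq0$. For each positive integer $t$, choose $\bfy_t\in\Lambda$ with $\bfy_t=t\bfx+O(1)$, with leak $k_t=\lfloor tk\rfloor+2$, and with first entry not divisible by $k_t$. Since $t^{-2g}\rD_g(\bfy_t,\bfe)$ tends to $\rD_g^{\mathrm{top}}(\bfx,\bfe)$, it suffices to bound $\rD_g(\bfy_t,\bfe)$ below by a positive multiple of $t^{2g}$.

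The classes $\psi_i$ are nef \cite[Chapter XIV]{ACG11}. They are big, since $\int\psi_i^{3g-3+n}=1/(24^gg!)$. By Kodaira's lemma we can write $\psi_i=\varepsilon A+E_i$ on the coarse moduli space, with $A$ very ample, $\varepsilon>0$, and $E_i$ an effective $\QQ$-divisor. Let $Y$ be an irreducible subvariety of dimension $|\bfe|$ which lies in the support of no $E_i$. Replacing one factor at a time gives
\[
\int_Y\prod_i\psi_i^{e_i}\geq\varepsilon^{|\bfe|}\int_YA^{|\bfe|}.
\]
Choose $U$ disjoint from the $E_i$ and such that $\beta_\bfx$ is a submersion on $U$. By (D4), nefness and Wirtinger's theorem, $\rD_g(\bfy_t,\bfe)$ is at least a fixed positive multiple of the volume of $\DRL_g(\bfy_t)\cap U$ in the Fubini--Study metric of $A$.

Take real coordinates $(s,s')\in\RR^{2g}\times\RR^{2|\bfe|}$ near a point of $U$, with $s=\beta_\bfx$. The maps $t^{-1}\beta_{\bfy_t}$ converge to $\beta_\bfx$ in $C^1$ on compact sets. By the implicit function theorem there are balls $B\subset\RR^{2g}$ and $B'\subset\RR^{2|\bfe|}$ such that, for large $t$, the fiber of $t^{-1}\beta_{\bfy_t}$ over any point of $B$ contains a graph over $B'$. These graphs lie in a fixed compact set, so their volumes have a uniform positive lower bound. By \eqref{eq:DRL}, the locus $\DRL_g(\bfy_t)$ contains the fibers over $B\cap t^{-1}H^1(C,\ZZ)$. The number of these fibers is at least a positive multiple of $t^{2g}$.
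\end{proof}

\subsection{Covers with positive contribution}

\begin{proof}[Proof of Theorem \ref{thm:positive} for $c\geq1$]
By the case $c=0$, all integrands in \eqref{eq:integral} are nonnegative.

Let $\bfx$ be degenerate. If $\bfx=0$, then $\rV_g$ vanishes by homogeneity. So let $g=1$ and $\bfx=(k,\dots,k)$, in which case \eqref{eq:bond} equals $k(1-l)$. If $\Gamma$ contains a cycle, then cutting any two of its edges gives $l=1$. Every flow is then constant along the cyclically oriented cycle, so it cannot be positive on an ordered graph. If $\Gamma$ is a tree, then each branch at the vertex $v$ of genus one has $l=0$. Hence $\bfx(v)=(k,\dots,k)$, and the factor of $v$ vanishes. Thus $\rV_1(\bfx,\bfe)=0$.

Now let $\bfx$ be nondegenerate. It suffices to find one ordered graph satisfying the Psi-conditions, with a positive flow for which every $\bfx(v)$ has an entry different from $k$.

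Put $\bfy=(\bfx,0^{2g-2})$. Summing over its indices, we have $\sum_i(1-e_i)=c+1$. We claim that the indices can be divided into blocks $B_0,\dots,B_c$ with
\[
\sum_{i\in B_v}(1-e_i)=1\ \text{ for all }v,\qquad\sum_{i\in B_0}(y_i-k)\neq0.
\]
Call an index $j$ \emph{plain} if $e_j=0$. If some plain $j$ has $y_j\neq k$, take $B_0=\{j\}$. Otherwise pick $i$ with $y_i\neq k$. There are at least $c+e_i$ plain indices, and we let $B_0$ consist of $i$ and $e_i$ of them. In either case at least $c$ plain indices remain. Use $c-1$ of them as singleton blocks, and put everything else in the last block. This proves the claim.

Form a cycle on $c+1$ vertices, one for each block, and attach the legs $I_v=B_v\cap[n]$ to $v$. The numbers $\mu_v=\sharp(B_v\setminus[n])$ add up to $2g-2$. Give $v$ the genus $\lfloor\mu_v/2\rfloor$, and join the vertices with odd $\mu_v$ in pairs by chords. The resulting graph has genus $g$, and
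\[
2g(v)-3+\val(v)=\sharp B_v-1=|\bfe_{I_v}|,\qquad a_{I_v}=\sum_{i\in B_v}(y_i-k).
\]
Orient the cycle cyclically. The weights on it with net outflows $a_{I_v}$ are the partial sums of the $a_{I_v}$ plus an arbitrary constant. They are not all equal, since $a_{I_0}\neq0$. Choose the constant so that both signs occur and no weight is $0$ or $\pm k$. Reversing the negative edges gives an acyclic orientation, and we order the vertices compatibly with it. Finally, put small positive weights on the chords, and restore the flow condition by small changes on the cycle. This is the required flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2) and Corollary \ref{cor:finite}]
Let $\bfx\neq0$. For $0<j<g$, the vector $(\bfx,0^{2j})$ is nondegenerate in genus $g-j$. So \eqref{eq:Pj} and Theorem \ref{thm:positive} prove (2) for all $j<g$.

For $j=g$ and rational $\bfx$ we use \eqref{eq:genus0} and homogeneity. Whether a tree contributes to $\rV_0((\bfx,0^{2g}),\bfe)$ depends only on the signs of finitely many rational linear forms. Every real $\bfx\neq0$ shares these signs with a nonzero rational vector, so (2) holds for real $\bfx$ too.

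If $g\geq2$, then $\rV_g$ is continuous and positive on the unit sphere. The other terms of \eqref{eq:expansion} are $O(\|\bfx\|^{2g+c-2})$. This proves the corollary.
\end{proof}

\subsection{The walls}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let the common facet lie in the wall $W$ with data $(I,l)$. Choose a nonzero $\bfx\in\Lambda$ in its relative interior, with $k\neq0$ unless $W=\{k=0\}$. In the latter case $I$ is $\emptyset$ or $[n]$, which forces $g,c\geq1$, and we describe $W$ by $(I,l)=(\emptyset,2)$.

By \eqref{eq:walls}, the vectors $(\bfx_I,0^{l+1})$ and $(\bfx_{I^c},0^{2g-l+1})$, with exponents $\bfe_I$ and $\bfe_{I^c}$, define genus zero descendants with leak $k$. Both are positive: either \eqref{eq:genus0} applies, or the vector is $(0,0,0)$. Choose a contributing cover for each, and glue the two along legs of weight zero. We get a tree $T_0$ for $(\bfx,0^{2g})$ which satisfies the Psi-conditions and has exactly one edge of weight zero. As a function of $\bfx$, the weight of this edge is the equation of $W$.

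Now restrict $\rV_0((\,\cdot\,,0^{2g}),\bfe)$ to a line $\bfx+\tau\xi$ transverse to $W$. Each unordered tree contributes a positive constant, times the number of compatible vertex orders, times $\prod_\gamma|w_\gamma|$. Trees with no edge of weight zero at $\bfx$ contribute a polynomial near $\tau=0$. The other trees contribute nonnegative functions vanishing at $\tau=0$, and $T_0$ contributes at least a positive multiple of $|\tau|$. So the sum is not differentiable at $\tau=0$. By \eqref{eq:Pj}, the two chambers have different polynomials $P_g$.
\end{proof}

\section{Failure of the lower bound for Hodge insertions}

Fix $d\geq1$. For a symmetric polynomial $\varphi$ in $m\geq1$ variables, put
\[
|\varphi\rangle_m=\frac1{m!}\sum_{\bfw\in\ZZ_{>0}^m,\ |\bfw|=d}\varphi(\bfw)\,q_{w_1}\cdots q_{w_m}.
\]
We call finite sums of such vectors \emph{polynomial states}. Let $(\cdot,\cdot)$ be the bilinear form with $(1,1)=1$ for which $\alpha_w$ is adjoint to $\alpha_{-w}$. States with different $m$ are orthogonal, and
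\[
\big(|\varphi\rangle_m,|\chi\rangle_m\big)=\frac1{m!}\sum_{|\bfw|=d}\varphi(\bfw)\chi(\bfw)\,w_1\cdots w_m.
\]

\begin{lemma}\label{lem:pairing}
The pairing of two polynomial states is a polynomial in $d$ without constant term. The linear term of $\sum_{w_1+w_2+w_3=d}(w_1w_2w_3)^3$ is $-2d/1155$.
\end{lemma}

\begin{proof}
For $j\geq1$, the series $Q_j(z)=\sum_{w\geq1}w^je^{-wz}$ is a rational function of $e^{-z}$ which vanishes at $0$ and $\infty$ and has its only pole at $1$. By the residue theorem,
\[
\sum_{|\bfw|=d}\prod_iw_i^{j_i}=\Res_{z=0}\,e^{d\cdot z}\prod_iQ_{j_i}(z)\qquad\text{for all }d\geq0.
\]
The right side is a polynomial in $d$, and the left side vanishes at $d=0$. Moreover
\[
Q_3(z)=\frac6{z^4}+\frac1{120}-\frac{z^2}{504}+\frac{z^4}{5760}-\frac{z^6}{95040}+\cdots,
\]
so the required linear coefficient is $[z^{-2}]\,Q_3(z)^3=-\frac1{880}-\frac1{1680}=-\frac2{1155}$.
\end{proof}

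\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We apply Theorem \ref{thm:corres} and insert the class $\sum_j(24\epsilon)^j\lambda_j$, which restricts to each stratum as a product over the vertices. The covers have four vertices. Since $k=0$, the first vertex carries only the leg $d$ and the last carries only the leg $-d$.

A middle vertex of genus $h$ and valence $m\geq2$ needs the class $\lambda_j$ with $j=2h-3+m\leq h$. So it is either trivalent of genus zero, with multiplicity $1$, or bivalent of genus one. For $k=0$ we have \cite{JPPZ17}
\[
\DR_1(\bfy)=-\lambda_1+\frac12\sum_iy_i^2\psi_i-\frac12\sum_{\sharp J\geq2}|\bfy_J|^2\,\delta_{0,J},
\]
and hence
\[
\int\DR_1(w,-w)\,\lambda_1=\frac{w^2}{24},\qquad\int\DR_1(d,-w_1,-w_2)\,\psi_1\lambda_1=\frac{w_1^2+w_2^2}{24}.
\]
A middle vertex therefore acts by the self-adjoint operator
\[
\sM=\frac12\sum_{a,b>0}\big(\alpha_{-a}\alpha_{-b}\alpha_{a+b}+\alpha_{-a-b}\alpha_a\alpha_b\big)+\epsilon\sum_{w>0}w^2\alpha_{-w}\alpha_w.
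\]
An outer vertex of genus $h$ with $m\geq1$ edges needs $\lambda_j$ with $0\leq j=2h+m-3\leq h$. So $(h,m)$ is $(0,3)$, $(1,2)$, $(1,1)$ or $(2,1)$, and each outer vertex gives the state
\[
\sigma=|1\rangle_3+\epsilon\,|w_1^2+w_2^2\rangle_2+|\rho\rangle_1,
\]
where $\rho$ is a polynomial in $d$ and $\epsilon$. By a dimension count, the graphs of order $\epsilon^2$ are those of genus $4$. The integral in the theorem is thus $24^{-2}\,[\epsilon^2]\,(\sM\sigma,\sM\sigma)$.

The three terms of $\sM$ preserve polynomial states. They replace $\varphi$ by
\[
\sum_{i<j}(w_i+w_j)\,\varphi(w_i+w_j,\dots),\qquad\frac12\sum_i\sum_{a+b=w_i}ab\,\varphi(a,b,\dots),\qquad\epsilon\,\varphi\sum_iw_i^3,
\]
in $m+1$, $m-1$ and $m$ variables respectively, where the dots stand for the remaining variables. We compute modulo $d=|\bfw|$. The power sum $\sum_iw_i^3$ is congruent to $0$ in one or two variables and to $3w_1w_2w_3$ in three variables. It follows that
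\[
\sM|1\rangle_3\equiv3\epsilon\,|w_1w_2w_3\rangle_3,\qquad\sM|w_1^2+w_2^2\rangle_2\equiv-6\,|w_1w_2w_3\rangle_3,\qquad\sM|\rho\rangle_1\equiv0.
\]
Hence $\sM\sigma=-3\epsilon\,|w_1w_2w_3\rangle_3+d\,\sigma'$ for a polynomial state $\sigma'$. By Lemma \ref{lem:pairing},
\[
(\sM\sigma,\sM\sigma)\equiv\frac{9\epsilon^2}{6}\cdot\Big(-\frac{2d}{1155}\Big)=-\frac{\epsilon^2d}{385}\pmod{d^2}.
\]
Since $24^2\cdot385=221760$, the theorem follows.
\end{proof}

\end{document}
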